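\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\NN{\mathcal N}
\def\TT{\mathcal T}
\def\A{\mathcal A}
\def\G{\mathbf G}
\def\KK{\mathsf K}
\def\dd{\mathfrak d}
\def\sp{\mathfrak s}
\def\one{\mathbf 1}
\def\i{\mathbf i}
\def\tr{\operatorname{tr}}
\def\br#1{\langle #1\rangle}

\begin{document}

\title{\bf Eigenvalue Asymptotics for Reduced Density Matrices of Coulomb Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the leading term of the eigenvalue asymptotics, with an explicit constant, for all
reduced density matrices of an atomic or molecular bound state. The power of decay is $8/3$
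for any number of retained particles, and only a logarithmic factor depends on this number.
The proof combines the Birman--Solomyak treatment of weighted convolution operators with a
pointwise bound for the Fourier transform of the state.
\end{abstract}

\section{Introduction}

Let $\psi$ be a bound state of $N\ge2$ particles with Coulomb interaction, that is, a normalized
solution of
\begin{equation}\label{schr}
 -\Delta\psi+V\psi=E\psi,\qquad
 V(X)=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{i}\sum_{a}\frac{Z_a}{|x_i-R_a|},
\end{equation}
where $X=(x_1,\dots,x_N)\in\R^{3N}$ and the finitely many nuclei $R_a$ are fixed. We take
$\psi\in W_2^2(\R^{3N};\sp^{\otimes N})$, with spin space $\sp=\C$ or $\C^2$, and assume that
\begin{equation}\label{decay}
 e^{\kappa|X|}\psi\in L_2\qquad\text{for some }\kappa>0 .
\end{equation}
This holds for eigenvalues below the essential spectrum, see \cite{Ag}. Permutation symmetry is
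not required unless it is mentioned.

The {\it $K$-particle reduced density matrix} $\Gamma_K$ is the partial trace of the projection
onto $\psi$ over the last $N-K$ particles. Its eigenvalues $\lambda_n(\Gamma_K)$ measure how well
$\psi$ can be approximated by short sums of products; see \cite{CY} for their role in quantum
chemistry. Friesecke \cite{Fr} showed that $\Gamma_1$ has infinite rank. The law
$\lambda_n(\Gamma_1)\sim{\rm const}\cdot n^{-8/3}$, predicted for two electrons in \cite{CP}, was
proved by Sobolev \cite{So1,So2}. This also covers $K=N-1$. The range $2\le K\le N-2$ contains the
two-particle matrix of every system with four or more electrons. In this range, as far as we know,
even the order of decay has been open, the best result being Hearnshaw's bound \cite{He}
\[
 \lambda_n(\Gamma_K)=O\big(n^{-1-\frac7{3L}}\big),\qquad L=\min\{K,N-K\}.
\]

Here we prove, for all $K$, that
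\[
 \lambda_n(\Gamma_K)=\Big((A+o(1))\,\frac{\ln^{L-1}n}{n}\Big)^{8/3},\qquad n\to\infty .
\]
The constant $A$ is expressed through the values of $\psi$ at the configurations where $L$ pairs
of particles collide simultaneously. The description of $\psi$ near a single collision
\cite{FHHS}, on which \cite{So2} relies, does not apply at such configurations.

Section \ref{s:four} contains the new analytic ingredient, a bound for $\widehat\psi$ by a sum over
spanning trees. Section \ref{s:per} treats periodic kernels, and Section \ref{s:whole} returns to
the whole space.

Our scheme is the one that Lifshits and Nazarov \cite{LN}, continuing \cite{HLN}, applied to
covariance operators of weighted stationary processes. The operator is written as $T^*T$ and
exchanged with $TT^*$ when convenient. The factor $T$ is reduced to a weight times a convolution
with a power-type symbol. Terms with zero asymptotic coefficient are discarded, and restrictions on
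the weight are removed by continuity. The Birman--Solomyak formula \cite{BS1} used in \cite{LN}
does not cover our symbol, which is a product of $L$ powers, so we prove the required version
directly.

The main statements are Theorem \ref{t:tree} (Fourier decay), Theorem \ref{t:main} (eigenvalue
asymptotics), Theorem \ref{t:fermi} (the constant for electrons with spin) and Theorem
\ref{t:slater} (the exact rate of approximation by Slater determinants). The standard facts on
singular values that we need are gathered in the Appendix.

We write $\widehat g(\xi)=\int e^{-\i\xi\cdot X}g(X)\,dX$ and $\br q=(1+|q|^2)^{1/2}$. The relation
$a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend
on $N$, $V$ and $\psi$, but never on the parameter $M$ that appears below.

\section{Fourier decay of bound states}\label{s:four}

\subsection{Flows and spanning trees}

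Consider a finite connected graph with oriented edges on the vertices $0,1,\dots,n$. Multiple edges
and loops are allowed. Put $x_0=0$, and $x_e=x_i-x_j$ for an edge $e$ going from $j$ to $i$.
A {\it flow} $q=(q_e)$ assigns a vector of $\R^3$ to each edge. Its {\it divergence}
$\partial q\in\R^{3n}$ is defined by
\[
 \partial q\cdot(x_1,\dots,x_n)=\sum_e q_e\cdot x_e .
\]
If $\tau$ is a spanning tree, every $\xi\in\R^{3n}$ is the divergence of a unique flow $\xi^\tau$
supported on $\tau$. The map $\xi\mapsto\xi^\tau$ has a unimodular integer matrix, and
$\max_{e\in\tau}\br{\xi_e^\tau}\asymp\br\xi$.

A flow with given divergence is determined by its values outside $\tau$. We denote by
$\int_{\partial q=\xi}$ the integral over these values; it does not depend on $\tau$. Up to a
constant factor, the Fourier transform of a product $\prod_e u_e(x_e)$ is
$\int_{\partial q=\xi}\prod_e\widehat u_e(q_e)$. Everything in this subsection applies equally to
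flows with values in a lattice, with sums in place of integrals.

To each flow $q$ we assign a spanning tree $\tau(q)$ that maximizes $\sum_{e\in\tau}|q_e|$, ties
being broken by a fixed rule. Such a splitting according to the sizes of the momenta is familiar
from power counting for Feynman integrals, cf.\ \cite{We}.

\begin{lem}\label{l:tree}
Let $\tau=\tau(q)$ and $\xi=\partial q$.

{\bf 1}. If $f\notin\tau$ and $e\in\tau$ lies on the cycle closed by $f$, then $|q_f|\le|q_e|$.

{\bf 2}. We have $\br{\xi^\tau_e}\lesssim\br{q_e}$ for all $e\in\tau$.
\end{lem}

\begin{proof}
If part {\bf 1} failed, replacing $e$ by $f$ would give a heavier tree. The difference
$q_e-\xi_e^\tau$ is a signed sum of the $q_f$ over those $f\notin\tau$ whose cycle contains $e$.
This gives part {\bf 2}.
\end{proof}

Call a positive function on $\R^3$ {\it regular} if it is a non-increasing function of $\br q$ that
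drops by a factor of at most $32$ when $\br q$ is doubled. If $w_e$ is regular for $e\in\tau$, and
$w_f\ge0$ for $f\notin\tau$, then part {\bf 2} yields
\begin{equation}\label{basic}
 \int\limits_{\partial q=\xi,\ \tau(q)=\tau}\ \prod_e w_e(q_e)\ \lesssim\
 \prod_{e\in\tau}w_e(\xi_e^\tau)\ \prod_{f\notin\tau}\int_{\R^3}w_f .
\end{equation}

\subsection{A pointwise bound}

Let $\KK$ be the complete graph on $0,1,\dots,N$, with edges directed towards the larger vertex.
The vertex $0$ stands for all the nuclei. For $M\ge1$ put
\[
 h_M(q)=\br q^{-4}\min\{\br q,M\}^{1/2},\qquad
 m_M(\xi)=\sum_{\tau}\prod_{e\in\tau}h_M(\xi^\tau_e),
\]
where $\tau$ runs over the spanning trees of $\KK$. We write
\[
 m(\xi):=m_1(\xi)=\sum_\tau\prod_{e\in\tau}\br{\xi_e^\tau}^{-4}.
\]
The function $h_M$ is regular, and $\br q^{7/2}h_M(q)$ is non-increasing in $|q|$ and at most $1$.
Hence, uniformly in $M$,
\begin{equation}\label{mflow}
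 m_M(\xi)\asymp\int_{\partial q=\xi}\ \prod_{e\in\KK}h_M(q_e).
\end{equation}
Indeed, the integral is bounded above by \eqref{basic}. It is bounded below by restricting, for
each $\tau$, to $|q_f|\le1$ for all $f\notin\tau$.

Let $\partial_e\eta$ be the divergence of the flow equal to $\eta$ on $e$ and to zero elsewhere.

\begin{lem}\label{l:coul}
For every edge $e$ of $\KK$ and $|\xi|\ge M$,
\[
 \int_{\R^3}|\eta|^{-2}\,m_M(\xi-\partial_e\eta)\,d\eta\lesssim M^{-1/2}\,|\xi|^2\,m_M(\xi).
\]
\end{lem}

\begin{proof}
Since $h_M(q)\le\br q^{-7/2}$, we have $(|\cdot|^{-2}*h_M)(q)\lesssim\br q^{-2}$. By \eqref{mflow},
it suffices to estimate
\[
 \int_{\partial q=\xi}\br{q_e}^{-2}\prod_{f\ne e}h_M(q_f).
\]
We consider the flows with a given tree $\tau=\tau(q)$.

Suppose that $e\in\tau$. By \eqref{basic}, the contribution is at most a constant times
\[
 \frac{\br{\xi_e^\tau}^2}{\min\{\br{\xi_e^\tau},M\}^{1/2}}\ \prod_{f\in\tau}h_M(\xi_f^\tau).
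\]
The fraction increases with $\br{\xi_e^\tau}$, and $\br{\xi_e^\tau}\lesssim|\xi|$. So it is
$\lesssim M^{-1/2}|\xi|^2$.

Suppose that $e\notin\tau$. By \eqref{basic}, the flows with $|q_e|\le|\xi|$ contribute
$\lesssim|\xi|\,m_M(\xi)$. For $|q_e|>|\xi|$, fix an edge $f\in\tau$ on the cycle closed by $e$.
By part {\bf 1} of Lemma \ref{l:tree},
\[
 h_M(q_f)\le h_M(q_e)\le\Big(\frac{\br\xi}{\br{q_e}}\Big)^{7/2}h_M(\xi)
 \lesssim\Big(\frac{\br\xi}{\br{q_e}}\Big)^{7/2}h_M(\xi_f^\tau).
\]
We treat the remaining edges as in \eqref{basic} and integrate over $|q_e|>|\xi|$. The result is
again $\lesssim|\xi|\,m_M(\xi)$, and $|\xi|\le M^{-1}|\xi|^2$.
\end{proof}

We now solve the equation for the high frequencies of $\psi$ in terms of the low ones. This device
comes from Yserentant's work \cite{Y1,Y2}.

\begin{thm}\label{t:tree}
Let $\psi$ satisfy \eqref{schr} and \eqref{decay}. Then, uniformly in $\zeta\in\R^{3N}$ with
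$|\zeta|\le\kappa/2$, the function $g=e^{\zeta\cdot X}\psi$ obeys
\[
 |\widehat g(\xi)|\lesssim\sum_\tau\prod_{e\in\tau}\br{\xi_e^\tau}^{-4},\qquad \xi\in\R^{3N}.
\]
\end{thm}

\begin{proof}
By \eqref{decay}, the norm $\|g\|_{L_1}$ is bounded uniformly in $\zeta$. Integration by parts,
together with $\psi\in W_2^2$, shows that $g\in W_2^1$. Moreover,
\[
 -\Delta g=\mathcal Lg:=-2\zeta\cdot\nabla g+(E+|\zeta|^2-V)g .
\]
Define $\mathcal R\widehat u=\one_{\{|\xi|>M\}}|\xi|^{-2}\widehat{\mathcal Lu}$. Then
\begin{equation}\label{fix}
 \widehat g=\one_{\{|\xi|\le M\}}\widehat g+\mathcal R\widehat g .
\end{equation}
By Hardy's inequality, $\mathcal L:W_2^1\to L_2$ is bounded. Thus $\mathcal R$ has norm
$\lesssim M^{-1}$ in $L_2(\br\xi^2d\xi)$. Next, $V$ is a sum of functions of the variables $x_e$
whose three-dimensional Fourier transforms are $O(|\eta|^{-2})$. Therefore
\[
 |\widehat{Vu}(\xi)|\lesssim\sum_{e\in\KK}\int_{\R^3}|\eta|^{-2}
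 |\widehat u(\xi-\partial_e\eta)|\,d\eta .
\]
By Lemma \ref{l:coul}, $\mathcal R$ has norm $\lesssim M^{-1/2}$ with respect to
$\operatorname{ess\,sup}|\widehat u|/m_M$.

Fix $M$ so large that both norms are below $1/2$. The first term on the right of \eqref{fix} is
bounded and compactly supported, so it is finite in both norms. The Neumann series for \eqref{fix}
converges in both, and by the first its sum is $\widehat g$. It remains to note that
$m_M\le M^{N/2}m$ and that $\widehat g$ is continuous.
\end{proof}

The function $m$ is integrable, so $\psi$ is continuous and
$|\psi(X)|\lesssim e^{-\kappa|X|/2}$. We also obtain a local version of the bound. Let
$\chi\in C_0^\infty(\R^{3N})$ and $\chi_\nu=\chi(\cdot-\nu)$ for $\nu\in\Z^{3N}$. Write
$\chi_\nu\psi=(\chi_\nu e^{-\zeta\cdot X})g$ with $\zeta=\kappa\nu/(2|\nu|)$, or with $\zeta=0$ if
$\nu=0$. Since $m(\xi-\eta)\lesssim\br\eta^{4N}m(\xi)$, we get
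\begin{equation}\label{loc}
 |\widehat{\chi_\nu\psi}(\xi)|\le C_\chi\,e^{-\kappa|\nu|/2}\,m(\xi).
\end{equation}

\section{Periodic kernels}\label{s:per}

\subsection{Integral operators and their columns}

Let $\T=\R^3/\ell\Z^3$, with dual lattice $\Lambda=\frac{2\pi}\ell\Z^3$. In this section flows take
values in $\Lambda$, and constants may depend on $\ell$. Write $X=(x,y)$ with $x\in\T^K$ and
$y=(y_1,\dots,y_{N-K})\in\T^{N-K}$. We regard an element of $\sp^{\otimes N}$ as a matrix acting
from $\sp^{\otimes K}$ to $\sp^{\otimes(N-K)}$. A function $g$ on $\T^N$ then defines the operator
\begin{equation}\label{Tg}
 (T_gh)(y)=\int g(x,y)h(x)\,dx .
\end{equation}

For a compact operator $T$, let $\NN(s,T)$ be the number of its singular values exceeding $s$. Put
\[
 f_K(s)=s^{-3/4}\ln^{K-1}(2+1/s),\qquad
 \dd^+(T)=\limsup_{s\to0}\frac{\NN(s,T)}{f_K(s)} .
\]
The lower limit is denoted by $\dd^-(T)$, and we write $\dd(T)$ when the two coincide. We call $T$
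{\it negligible} if $\dd^+(T)=0$. By Proposition \ref{A1}, the coefficients $\dd^\pm$ are
unchanged by negligible terms and are continuous under perturbations with small $\dd^+$.

For a family $r=(r_j)$ of non-negative numbers put $\Sigma(s,r)=\sum_j\min\{1,r_j/s\}$. This is
monotone and subadditive in $r$. Let $e_p(x)=e^{\i p\cdot x}$ for $p\in\Lambda^K$. The {\it column
norm} $r(p)$ of an operator $T$ on $L_2(\T^K;\sp^{\otimes K})$ is the norm of its restriction to
$e_p\otimes\sp^{\otimes K}$. Proposition \ref{A2} gives
\begin{equation}\label{col}
 \NN(s,T)\lesssim\Sigma(s,r).
\end{equation}
For $T=T_g$ we have $r(p)\lesssim\sum_{k\in\Lambda^{N-K}}|\widehat g(-p,k)|$.

Let $\TT$ be the space of functions on $\T^N$ with $\|g\|_\TT:=\sup_k|\widehat g(k)|/m(k)<\infty$.
By \eqref{mflow}, it contains every product $\prod_{e\in\KK}u_e(x_e)$ with
$\widehat u_e(q)=O(\br q^{-4})$. It is closed under multiplication, as one sees by applying
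\eqref{basic} to the graph with each edge of $\KK$ doubled.

\begin{lem}\label{l:up}
If $0\neq g\in\TT$, the column norms of $T_g$ satisfy $\Sigma(s,r)\lesssim f_K(s/\|g\|_\TT)$ for
all $s>0$.
\end{lem}

\begin{proof}
Let $\KK'$ be obtained from $\KK$ by merging the vertices $K+1,\dots,N$ with $0$. Summation over
$k$ removes the constraints on the divergence at these vertices. Hence, by \eqref{mflow} and
\eqref{basic},
\[
 \sum_k m(p,k)\lesssim\sum_{\partial q=p}\ \prod_{e\in\KK'}\br{q_e}^{-4}
 \lesssim\sum_{\tau}\prod_{e\in\tau}\br{p_e^\tau}^{-4},
\]
where $\tau$ now runs over the spanning trees of $\KK'$. Each of them has $K$ edges, and
$p\mapsto p^\tau$ is a bijection of $\Lambda^K$. Proposition \ref{A3} completes the proof.
\end{proof}

Our model convolution is the operator $D$ in scalar $L_2(\T^K)$ given by
\[
 De_p=d(p)e_p,\qquad d(p)=\prod_{i=1}^K 2\pi\br{p_i}^{-4}.
\]
On spinor-valued functions it acts componentwise. Put
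\begin{equation}\label{const}
 b=\frac{(2\pi)^{3/4}}{6\pi^2},\qquad c_K=\Big(\frac34\Big)^{K-1}\frac{b^K}{(K-1)!}.
\end{equation}
For $K=1$, counting lattice points gives $\NN(s,D)\sim\ell^3b\,s^{-3/4}$. By Proposition \ref{A3},
it follows that $\dd(D)=\ell^{3K}c_K$ for every $K$.

\begin{lem}\label{l:D}
{\bf 1}. Suppose that the column norms of $T$ satisfy $r(p)\le\varepsilon(p)d(p)$, where
$\varepsilon$ is bounded and $\varepsilon(p)\to0$ as $\min_i|p_i|\to\infty$. Then $T$ is negligible.

{\bf 2}. Divide $\T$ into equal cubic cells, and let $Q$ run over the products of $K$ cells. Put
$D_Q=\one_QD\one_Q$. Then $D-\sum_QD_Q$ is negligible, and $\dd(D_Q)=c_K|Q|$.
\end{lem}

\begin{proof}
{\bf 1}. Fix $R$. By Proposition \ref{A3}, the columns with $\min_i|p_i|\le R$ contribute
$O(f_{K-1}(s))$ to \eqref{col}; for $K=1$ they contribute $O(1)$. The other columns contribute
$\lesssim\varepsilon_R^{3/4}f_K(s)$ for small $s$, where $\varepsilon_R$ is the supremum of
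$\varepsilon$ over them. Let $R\to\infty$.

{\bf 2}. For $w\in L_2(\T^K)$, the column norms of $wD$ are $\lesssim\|w\|_{L_2}d(p)$. Hence
$\dd^+(wD)\lesssim\|w\|_{L_2}^{3/4}$, and the same holds for $Dw$ by taking adjoints. For $w=e_k$,
the commutator $[w,D]$ has column norms $|d(p)-d(p+k)|$ and is negligible by part {\bf 1}. By
approximation in $L_2$, the commutator $[\one_Q,D]$ is negligible. So is
$D-\sum_QD_Q=\sum_Q\one_Q[\one_Q,D]$. Finally, $\sum_QD_Q$ is an orthogonal sum of
$\ell^{3K}/|Q|$ unitarily equivalent operators.
\end{proof}

\subsection{Factorization of the kernel}

Fix $\chi\in C_0^\infty(\R^{3N})$. Choose a real $\theta\in C_0^\infty(\R^3)$ such that
$\theta=1$ near $x_e$ for all $e\in\KK$ and all $X\in\operatorname{supp}\chi$. Put
\[
 F_{\rm el}(t)=\tfrac14\,\theta(t)|t|,\qquad
 F_{\rm nuc}(t)=-\tfrac12\,\theta(t)\sum_aZ_a|t-R_a| .
\]
We take $\ell$ so large that $\chi$ and $\theta$ are supported well inside the period cubes, and
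extend $\chi\psi$, $F_{\rm el}$ and $F_{\rm nuc}$ periodically. The function
\[
 F(X)=\sum_{i<j}F_{\rm el}(x_i-x_j)+\sum_iF_{\rm nuc}(x_i)
\]
satisfies $\Delta F=V$ near $\operatorname{supp}\chi$. We use the standard Jastrow substitution
(see, e.g., \cite{HHS})
\[
 \chi\psi=e^F\varphi .
\]
A direct calculation gives
\begin{equation}\label{eqphi}
 -\Delta\varphi=2\nabla F\cdot\nabla\varphi+(|\nabla F|^2+E)\varphi
 +e^{-F}\big(\psi\Delta\chi-2\operatorname{div}(\psi\nabla\chi)\big).
\end{equation}

Near each of their singular points $t_0$, the functions $F_{\rm el}$, $F_{\rm nuc}$ and their
exponentials have the form $u_1+|t-t_0|u_2$ with smooth $u_1,u_2$. Their Fourier coefficients are
therefore $O(\br q^{-4})$, and $F,e^{\pm F}\in\TT$. By \eqref{loc}, the functions $\chi\psi$,
$\psi\nabla\chi$ and $\psi\Delta\chi$ also belong to $\TT$. Hence $\varphi\in\TT$.

The next lemma improves this bound when one momentum is much larger than the others.

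\begin{lem}\label{l:phi}
Given $\tau$ and $k$, let $a,a'$ be two edges of $\tau$ carrying the largest and the second largest
of the numbers $\br{k_e^\tau}$. Then
\[
 |\widehat\varphi(k)|\lesssim\sum_\tau
 \Big(\frac{\br{k^\tau_{a'}}}{\br{k^\tau_{a}}}\Big)^{1/2}\prod_{e\in\tau}\br{k_e^\tau}^{-4}.
\]
\end{lem}

\begin{proof}
Each term on the right of \eqref{eqphi} is a product of at most three functions from $\TT$. At most
two of the factors are differentiated, each of them once. By \eqref{mflow},
$\br k^2|\widehat\varphi(k)|$ is therefore bounded by a finite sum of expressions
\[
 C\sum_{\partial q=k}\br{q_{f}}\br{q_{f'}}\prod_e\br{q_e}^{-4}.
\]
Here the flows live on the graph with each edge of $\KK$ tripled, and $f\ne f'$ are two of its
edges.

Fix $\tau=\tau(q)$. If $f\notin\tau$, choose $e\in\tau$ on its cycle and use
$\br{q_f}\le\br{q_f}^{1/2}\br{q_e}^{1/2}$. Do the same for $f'$. After this, every edge outside
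$\tau$ has a weight at most $\br q^{-7/2}$, which is summable, and the weights on $\tau$ are
regular. So \eqref{basic} bounds the contribution of $\tau$ by a constant times
\[
 \prod_{e\in\tau}\br{k_e^\tau}^{-4}\cdot
 \begin{cases}\br{k_f^\tau}\br{k_{f'}^\tau},& f,f'\in\tau,\\
 \br k^{3/2},&\text{otherwise.}\end{cases}
\]
Divide by $\br k^2\asymp\br{k_a^\tau}^2$. The last factor becomes, up to a constant, at most
$\br{k_{a'}^\tau}/\br{k_a^\tau}$ in the first case and $\br{k_a^\tau}^{-1/2}$ in the second. Both
are at most $(\br{k_{a'}^\tau}/\br{k_a^\tau})^{1/2}$.
\end{proof}

Let $\varphi_M$ be the part of the Fourier series of $\varphi$ with $|k|\le M$. Since $m$ is
summable, $\varphi_M\to\varphi$ uniformly as $M\to\infty$.

\begin{lem}\label{l:trunc}
For $g=e^F(\varphi-\varphi_M)$ we have $\dd^+(T_g)\lesssim M^{-3/8}$.
\end{lem}

\begin{proof}
We use Lemma \ref{l:phi} for $\varphi-\varphi_M$ and \eqref{mflow} for $e^F$, and we merge vertices
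as in Lemma \ref{l:up}. The column norm $r(-p)$ is then bounded by a finite sum of expressions
\[
 C\sum_{\partial q=p}\omega(q)\prod_e\br{q_e}^{-4},\qquad
 \omega(q)=\Big(\frac{\br{q_{a'}}}{\br{q_a}}\Big)^{1/2}
 \one_{\{\br{q_a}\ge\br{q_{a'}},\ \br{q_a}\ge cM\}} .
\]
Here $c>0$ is a constant. The flows live on $\KK'$ with $N$ additional edges, and $a\ne a'$ are two
fixed edges among the additional ones. Fix $\tau=\tau(q)$; this tree has $K$ edges.

If $a\notin\tau$, we use $\omega\lesssim M^{-1/2}\br{q_a}^{1/2}$. If $a'\notin\tau$, we use
$\omega\lesssim M^{-1/2}\br{q_{a'}}^{1/2}$. In both cases \eqref{basic} gives a contribution
\[
 \lesssim M^{-1/2}\prod_{e\in\tau}\br{p_e^\tau}^{-4}.
\]
By Proposition \ref{A3}, such terms add $\lesssim f_K(M^{1/2}s)\le M^{-3/8}f_K(s)$ to \eqref{col}.

Now let $a,a'\in\tau$, which requires $K\ge2$. Let $U$ be the larger and $u$ the smaller of
$\br{p_a^\tau}$ and $\br{p_{a'}^\tau}$. Where $\omega\ne0$, Lemma \ref{l:tree} gives
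$\br{q_a}\gtrsim U$ and $\br{q_{a'}}\gtrsim u$. The contribution is therefore
\[
 \lesssim U^{-9/2}u^{-7/2}\prod_{e\in\tau\setminus\{a,a'\}}\br{p_e^\tau}^{-4}.
\]
Splitting according to the dyadic size $2^j$ of $u$, we see that the number of pairs
$(p_a^\tau,p_{a'}^\tau)$ with $U^{-9/2}u^{-7/2}>s$ is
\[
 \lesssim\sum_{1\le2^j\le s^{-1/8}}2^{3j}\big(s\,2^{7j/2}\big)^{-2/3}\lesssim s^{-3/4}.
\]
Thus the two edges count as a single factor in Proposition \ref{A3}. These terms add only
$O(f_{K-1}(s))$ to \eqref{col}.
\end{proof}

\subsection{Spectral asymptotics}

From here on $2K\le N$. For a map $\alpha:\{1,\dots,K\}\to\{1,\dots,N-K\}$ put
$y_\alpha=(y_{\alpha(1)},\dots,y_{\alpha(K)})$. Similarly, put
$t_\sigma=(t_{\sigma(1)},\dots,t_{\sigma(K)})$ for $t\in\T^K$ and a permutation $\sigma$.

For a continuous kernel $g$ we define a non-negative matrix $\G_g(t)$. It acts on families
$c=(c_\sigma)$ of vectors $c_\sigma\in\sp^{\otimes K}$, indexed by the $K!$ permutations, and its
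quadratic form is
\begin{equation}\label{gram}
 (\G_g(t)c,c)=\sum_{\alpha\ {\rm injective}}\ \int
 \Big|\sum_\sigma g(t_\sigma,y)\,c_\sigma\Big|^2_{\,y_\alpha=t}\,dz .
\end{equation}
Here $z$ denotes the $N-2K$ components of $y$ that are not fixed by the condition $y_\alpha=t$.
There is no integration if $N=2K$. Finally, put
\begin{equation}\label{Ag}
 \A(g)=\frac1{K!}\int\tr\G_g(t)^{3/8}\,dt .
\end{equation}
This functional is continuous under uniform convergence of kernels on $\T^N$.

We first treat kernels that have only the cusps joining the two groups of particles. Let
\[
 J(x,y)=\prod_{i,j}\exp F_{\rm el}(x_i-y_j).
\]

\begin{lem}\label{l:model}
If $g=PJ$, where $P$ is a trigonometric polynomial with values in $\sp^{\otimes N}$, then
$\dd(T_g)=c_K\A(g)$.
\end{lem}

\begin{proof}
{\it Step 1. Reduction to weighted convolutions.} Fix $y$ and $k\in\Lambda$, and consider the
function $\Phi(t)=e^{\i k\cdot t}\prod_j\exp F_{\rm el}(t-y_j)$ on $\T$. Convolutions of sequences
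of order $\br q^{-4}$ have the same order. So the Fourier coefficients of $\Phi$ are
$O(\br p^{-4})$, uniformly in $y$.

Suppose that the $y_j$ are distinct. Then $\Phi$ is smooth away from them. Near $y_j$ it equals
$\Phi_1+|t-y_j|\Phi_2$, with smooth $\Phi_1,\Phi_2$ and $\Phi_2(y_j)=\Phi(y_j)/4$. The Fourier
transform of $|t|$ is $-8\pi|p|^{-4}$ away from the origin, whence
\[
 \int_\T\Phi(t)e^{\i p\cdot t}dt=-2\pi\br p^{-4}
 \Big(\sum_j\Phi(y_j)e^{\i p\cdot y_j}+o(1)\Big),\qquad|p|\to\infty .
\]
For each monomial of $P$, the integral of $g\,e_p$ over $x$ splits into $K$ such factors. Therefore
\[
 \int g(x,y)e_p(x)\,dx=(-1)^Kd(p)
 \Big(\sum_\alpha a_\alpha(y)e_p(y_\alpha)+\varepsilon(p,y)\Big),
 \qquad a_\alpha(y):=g(y_\alpha,y).
\]
The sum runs over all maps $\alpha$. The remainder $\varepsilon$ is bounded, and for almost every
$y$ it tends to zero as $\min_i|p_i|\to\infty$. By dominated convergence and part {\bf 1} of Lemma
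\ref{l:D}, the operator $(-1)^KT_g$ differs by a negligible term from $\sum_\alpha T_\alpha$, where
\[
 (T_\alpha h)(y)=a_\alpha(y)\,(Dh)(y_\alpha).
\]

{\it Step 2. Non-injective maps.} Suppose that the image of $\alpha$ has $K'<K$ elements. Apart from
the bounded factor $a_\alpha$, the kernel of $T_\alpha$ is $\prod_iu(x_i-y_{\alpha(i)})$ with
$\widehat u(p)=2\pi\br p^{-4}$. It depends on only $K'$ components of $y$, and it belongs to the
class $\TT$ for $K+K'$ particles. Lemma \ref{l:up}, applied to the transposed operator, gives
$\NN(s,T_\alpha)\lesssim f_{K'}(s)$. So $T_\alpha$ is negligible, and from now on we keep only
injective maps.

{\it Step 3. Separation of images.} We now allow arbitrary matrix weights $a_\alpha\in L_2$. By
\eqref{col},
\begin{equation}\label{L2w}
 \dd^+(T_\alpha)\lesssim\|a_\alpha\|_{L_2}^{3/4}.
\end{equation}
Let $W$ map $h$ to the family, indexed by the $K$-element subsets $S\subset\{1,\dots,N-K\}$, of the
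functions
\[
 (Wh)_S(y)=\sum_{\alpha\ {\rm with\ image}\ S}a_\alpha(y)h(y_\alpha).
\]
We claim that $\dd^\pm(\sum_\alpha T_\alpha)=\dd^\pm(WD)$. By \eqref{L2w} and Proposition \ref{A1},
it suffices to check this when the weights are trigonometric polynomials. Let their frequencies in
each $y_j$ have length at most $R$, and let $\Pi$ be the projection onto the $e_p$ with
$\min_i|p_i|>2R$. The frequencies of $T_\alpha\Pi h$ exceed $R$ in exactly those variables $y_j$ for
which $j$ is in the image of $\alpha$. Terms with different images are thus orthogonal, and
$\|\sum_\alpha T_\alpha\Pi h\|=\|WD\Pi h\|$ for all $h$. The operators $T_\alpha(I-\Pi)$ are
negligible by Lemma \ref{l:D}, and the claim follows.

{\it Step 4. Localization.} Define $\G(t)$ by \eqref{gram} with $g(t_\sigma,y)$ replaced by
$a_{\alpha\circ\sigma}(y)$. For the weights of Step 1 this is $\G_g(t)$. The matrices $\G(t)$ and
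$\G(t_\sigma)$ are unitarily equivalent. Each image $S$ comes from $K!$ injections, so
\begin{equation}\label{Wh}
 \|Wh\|^2=\frac1{K!}\int\big(\G(t)\mathbf h(t),\mathbf h(t)\big)\,dt,\qquad
 \mathbf h(t)=(h(t_\sigma))_\sigma ,
\end{equation}
and the integrand is symmetric in $t_1,\dots,t_K$. It remains to prove that
\begin{equation}\label{goal}
 \dd(WD)=\frac{c_K}{K!}\int\tr\G(t)^{3/8}\,dt .
\end{equation}

The square roots of the eigenvalues of $\G(t)$ are the singular values of an operator that depends
linearly on the weights. Hence the right side of \eqref{goal} is continuous with respect to the
$L_2$-norms of the weights. So are $\dd^\pm(WD)$, by \eqref{L2w}. We may therefore divide $\T$ into
small equal cells and assume that each $a_\alpha$ is constant on products of cells. We may also
assume that $a_\alpha$ vanishes whenever two components of $y_\alpha$ lie in the same cell, since
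this set has small measure.

Now $W$ is bounded. By part {\bf 2} of Lemma \ref{l:D}, we can replace $D$ by
$\widetilde D=\sum_QD_Q$. The matrix $\G$ has a constant value $\G(Q)$ on each cube $Q$, and it
vanishes on cubes with a repeated cell. The other cubes form orbits of size $K!$ under
permutations. Choose one cube $Q$ in each orbit. The map $h\mapsto\mathbf h|_Q$ is unitary on the
functions supported in that orbit. Since $D$ commutes with permutations of the variables,
\eqref{Wh} shows that, apart from a zero summand, $(W\widetilde D)^*W\widetilde D$ is unitarily
equivalent to
\[
 \bigoplus_{\rm orbits}D_Q^2\otimes\G(Q).
\]
As $\dd(D_Q)=c_K|Q|$, we obtain $\dd(WD)=c_K\sum_{\rm orbits}|Q|\tr\G(Q)^{3/8}$. This is
\eqref{goal}.
\end{proof}

\begin{lem}\label{l:comp}
For every $\chi\in C_0^\infty(\R^{3N})$ we have $\dd(T_{\chi\psi})=c_K\A(\chi\psi)$.
\end{lem}

\begin{proof}
Write $e^F=J_1(x)J_2(y)J(x,y)$, where $J_1$ and $J_2$ are continuous. The operator with kernel
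$e^F\varphi_M$ is $J_2T_{J\varphi_M}J_1$, and $\dd^+(T_{J\varphi_M})<\infty$ by Lemma \ref{l:up}.
Approximate $J_1$ and $J_2$ uniformly by trigonometric polynomials. Lemma \ref{l:model} and
Proposition \ref{A1} then give $\dd(T_{e^F\varphi_M})=c_K\A(e^F\varphi_M)$. Let $M\to\infty$, and
use Lemma \ref{l:trunc} and Proposition \ref{A1} once more.
\end{proof}

\section{Bound states in the whole space}\label{s:whole}

\subsection{Spectral asymptotics}

We use \eqref{Tg}, \eqref{gram} and \eqref{Ag} with $\R^3$ in place of $\T$. Since $\psi$ is
continuous and decays exponentially, $\A(\psi)$ is finite. The operator $T_\psi^*T_\psi$ is the
complex conjugate of $\Gamma_K$, while $T_\psi T_\psi^*$ is the density matrix of the last $N-K$
particles. These operators have the same non-zero eigenvalues. After renumbering the particles if
necessary, the assumption $2K\le N$ thus entails no loss of generality.

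\begin{thm}\label{t:main}
Let $\psi$ satisfy \eqref{schr} and \eqref{decay}, and let $1\le K\le N/2$. Then
\[
 \lim_{n\to\infty}\Big(\frac n{\ln^{K-1}n}\Big)^{8/3}\lambda_n(\Gamma_K)=A_K^{8/3},\qquad
 A_K=\frac{b^K}{K!\,(K-1)!}\int\limits_{\R^{3K}}\tr\G_\psi(t)^{3/8}\,dt ,
\]
where $b=(2\pi)^{3/4}/(6\pi^2)$ and $\G_\psi$ is defined by \eqref{gram}.
\end{thm}

\begin{proof}
Take a smooth non-negative partition of unity $\chi_\nu=\chi_0(\cdot-\nu)$, $\nu\in\Z^{3N}$, where
$\chi_0$ is a product of functions of one real variable supported in $(-1,1)$. Put
$\chi^R=\sum_{\|\nu\|_\infty\le R}\chi_\nu$.

Regard $\chi_\nu\psi$ as a function on the torus of side $2\pi$. By \eqref{loc}, its $\TT$-norm is
$\lesssim e^{-\kappa|\nu|/2}$. By Lemma \ref{l:up}, $T_{\chi_\nu\psi}$ is a sum of operators of
rank at most $2^K$ whose norms $r_\nu(p)$ satisfy
$\Sigma(s,r_\nu)\lesssim e^{-3\kappa|\nu|/8}f_K(s)$. Applying Proposition \ref{A2} to all these
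operators with $\|\nu\|_\infty>R$, we obtain
\[
 \dd^+(T_\psi-T_{\chi^R\psi})\lesssim\sum_{\|\nu\|_\infty>R}e^{-3\kappa|\nu|/8}\to0,
 \qquad R\to\infty .
\]
Dominated convergence gives $\A(\chi^R\psi)\to\A(\psi)$. Lemma \ref{l:comp} and Proposition
\ref{A1} now yield $\dd(T_\psi)=c_K\A(\psi)$. In terms of the singular values $s_n$ of $T_\psi$,
this reads
\[
 \lim_{n\to\infty}\frac{n\,s_n^{3/4}}{\ln^{K-1}n}=\Big(\frac43\Big)^{K-1}c_K\A(\psi)=A_K .
\]
It remains to recall that $\lambda_n(\Gamma_K)=s_n^2$.
\end{proof}

\subsection{Electrons with spin}

Let $\sp=\C^2$, and let $\psi$ be antisymmetric under simultaneous permutations of positions and
spins. Define the density of $K$ coinciding pairs by
\[
 \varrho_K(t)=\int\big|\psi(t_1{\uparrow},t_1{\downarrow},\dots,
 t_K{\uparrow},t_K{\downarrow},z)\big|^2dz ,
\]
where the integral includes summation over the spins of the remaining $N-2K$ particles.

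\begin{thm}\label{t:fermi}
For an antisymmetric bound state with spin $1/2$, the constant in Theorem \ref{t:main} is
\[
 A_K=\frac{(2b)^K}{K!\,(K-1)!}\Big(\frac{K!\,(N-K)!}{(N-2K)!}\Big)^{3/8}
 \int\limits_{\R^{3K}}\varrho_K(t)^{3/8}\,dt .
\]
\end{thm}

\begin{proof}
By antisymmetry in the first $K$ particles, $\psi(t_\sigma,y)=\psi(t,y)U_\sigma$, where $U_\sigma$
is a signed permutation of the spins. The inner sum in \eqref{gram} is therefore
$\psi(t,y)\widetilde c$ with $\widetilde c=\sum_\sigma U_\sigma c_\sigma$. The map
$c\mapsto\widetilde c$ is $\sqrt{K!}$ times a co-isometry.

By antisymmetry in the last $N-K$ particles, all $(N-K)!/(N-2K)!$ injections contribute equally. At
$y_\alpha=t$, a spin component of $\psi$ vanishes unless the two spins in each coinciding pair are
opposite. If they are opposite, it equals, up to sign, the component appearing in $\varrho_K$.
Hence each injection contributes $\varrho_K(t)|\widetilde c|^2$. So $\G_\psi(t)$ has the eigenvalue
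$\varrho_K(t)K!(N-K)!/(N-2K)!$ with multiplicity $2^K$, and its other eigenvalues are zero.
\end{proof}

\subsection{Examples}

For $K=1$, Theorem \ref{t:main} recovers Sobolev's law \cite{So2}. For the two-particle matrix of
$N\ge4$ electrons, Theorem \ref{t:fermi} gives
\[
 \lim_{n\to\infty}\Big(\frac n{\ln n}\Big)^{8/3}\lambda_n(\Gamma_2)
 =2(N-2)(N-3)\Big(2b^2\int\limits_{\R^6}\varrho_2(t)^{3/8}\,dt\Big)^{8/3},
\]
to be compared with the bound $O(n^{-13/6})$ of \cite{He}.

Next, let $\sp=\C$ and consider an atom with $Z\ge N$, with no symmetry imposed. Its ground state
lies below the essential spectrum \cite{Zh}, and it is strictly positive by Harnack's inequality.
Then $\G_\psi(t)\ne0$ for all $t$, so $A_K>0$ for every $K\le N/2$. Consequently, neither the
exponent $8/3$ nor the power of the logarithm can be improved in general.

\begin{rem}
For electrons, $A_K>0$ if and only if $\varrho_K\not\equiv0$. This fails, for instance, for fully
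spin-polarized states. In such cases Theorem \ref{t:main} gives only an upper bound with a
vanishing constant, and we do not determine the true order.
\end{rem}

\subsection{Approximation by Slater determinants}

Approximation rates whose exponent does not depend on $N$ follow from Yserentant's mixed regularity
theory \cite{Y1}. Rates arbitrarily close to $n^{-1/2}$ in $W_2^1$ were obtained for model Jastrow
factors in \cite{FHS}. For exact bound states, it is shown in \cite{Y2} that
$\br\xi^\gamma\widehat\psi\in L_1$ for $\gamma<1$, which also follows from Theorem \ref{t:tree}.
The pointwise bound allows us to reach the rate $n^{-1/2}$ itself.

\begin{thm}\label{t:slater}
Let $\psi$ be an antisymmetric bound state with spin $1/2$ satisfying \eqref{decay}. There are
linear combinations $\psi_n$ of at most $n$ Slater determinants such that
\[
 \|\psi-\psi_n\|_{W_2^1}=O(n^{-1/2}),\qquad
 \frac{\int(|\nabla\psi_n|^2+V|\psi_n|^2)}{\int|\psi_n|^2}=E+O(n^{-1}).
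\]
If $\varrho_1\not\equiv0$, every linear combination of $n$ Slater determinants lies at a
$W_2^1$-distance $\gtrsim n^{-1/2}$ from $\psi$.
\end{thm}

\begin{proof}
Let $\chi_\nu$ be as in the proof of Theorem \ref{t:main}. Let $\widetilde\chi_\nu$ be the
translates of a smooth product cut-off that equals one on $\operatorname{supp}\chi_0$ and is
supported in $(-2,2)^{3N}$. Expanding each $\chi_\nu\psi$ in a Fourier series of period $2\pi$, we
get
\[
 \psi=\sum_{\nu,k\in\Z^{3N}}c_{\nu k}\,\widetilde\chi_\nu(X)e^{\i k\cdot X}.
\]
The supports have bounded overlap. So the squared $W_2^1$-norm of any part of this series is
$\lesssim\sum\br k^2|c_{\nu k}|^2$, summed over that part. By \eqref{loc},
\[
 \br k|c_{\nu k}|\lesssim e^{-\kappa|\nu|/2}\sum_\tau\sum_{e\in\tau}
 \br{k_e^\tau}^{-3}\prod_{f\in\tau\setminus\{e\}}\br{k_f^\tau}^{-4}.
\]
We have $\#\{q\in\Z^3:\br q^{-3}>s\}\lesssim s^{-1}$, and all the other factors are summable. Hence
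$\#\{(\nu,k):\br k|c_{\nu k}|>s\}\lesssim s^{-1}$. Keeping the $n$ terms with the largest
$\br k|c_{\nu k}|$ leaves an error $\lesssim n^{-1/2}$.

Each term is a sum of at most $2^N$ products of one-particle functions. Antisymmetrization turns
these products into determinants, fixes $\psi$, and does not increase the $W_2^1$-norm. This proves
the first bound. The second follows because the quadratic form of $-\Delta+V-E$ is bounded on
$W_2^1$ and takes the same value at $\psi_n$ and at $\psi_n-\psi$.

For the lower bound take $K=1$, and fix $\chi=\chi^R$ with $\A(\chi\psi)>0$. By Lemma \ref{l:comp},
$s_j(T_{\chi\psi})\gtrsim j^{-4/3}$. Let $\psi_n$ be any combination of $n$ determinants, and put
$v=\psi-\psi_n$. Since $\chi$ is a product, $T_{\chi\psi_n}$ has rank at most $Nn$. Let $\Pi$ be the
projection onto the modes with $|p|\le n^{1/3}$ on a torus containing the support of $\chi$. It has
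rank $\lesssim n$, and the Hilbert--Schmidt norm of $T_{\chi v}(I-\Pi)$ is
$\lesssim n^{-1/3}\|v\|_{W_2^1}$. Thus $T_{\chi\psi}$ lies within this distance of an operator of
rank at most $Cn$, and
\[
 n^{-2/3}\|v\|^2_{W_2^1}\gtrsim\sum_{j>Cn}s_j(T_{\chi\psi})^2\gtrsim n^{-5/3}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

The following facts are standard. We include the short proofs because of the logarithmic factor in
$f_K$.

\begin{prop}[cf.\ {\cite[Sec.\ 11.6]{BS3}}]\label{A1}
Let $T_1,T_2$ be compact operators with finite $\dd^+$. Then
\[
 \big|\dd^\pm(T_1)^{4/7}-\dd^\pm(T_2)^{4/7}\big|\le\dd^+(T_1-T_2)^{4/7}.
\]
Moreover, $\dd^+(B_1T_1B_2)\le(\|B_1\|\|B_2\|)^{3/4}\dd^+(T_1)$ for bounded operators $B_1,B_2$.
\end{prop}

\begin{proof}
For fixed $t>0$ we have $f_K(ts)/f_K(s)\to t^{-3/4}$ as $s\to0$. This gives the second statement.
Together with Ky Fan's inequality
\[
 \NN(s,T_1)\le\NN(ts,T_2)+\NN((1-t)s,T_1-T_2),\qquad0<t<1,
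\]
it also gives $\dd^\pm(T_1)\le t^{-3/4}\dd^\pm(T_2)+(1-t)^{-3/4}\dd^+(T_1-T_2)$. Minimize over $t$,
and then exchange $T_1$ and $T_2$.
\end{proof}

\begin{prop}\label{A2}
Let $T=\sum_jT_j$, where $\operatorname{rank}T_j\le\rho$, $\|T_j\|\le r_j$ and $\sum_jr_j<\infty$.
Then $\NN(s,T)\le\rho\,\Sigma(s,r)$.
\end{prop}

\begin{proof}
The terms with $r_j>s$ have total rank at most $\rho\,\#\{j:r_j>s\}$. The sum of the other terms
has trace norm at most $\rho\sum_{r_j\le s}r_j$.
\end{proof}

\begin{prop}[cf.\ \cite{KNN}]\label{A3}
Let $r^{(1)},\dots,r^{(K)}$ be families of non-negative numbers with
$\#\{j:r^{(i)}_j>s\}\lesssim s^{-3/4}$ for all $s>0$. Let $r$ be the family of all products
$r^{(1)}_{j_1}\cdots r^{(K)}_{j_K}$. Then $\Sigma(s,r)\lesssim f_K(s)$ for all $s>0$.

If, in addition, $\#\{j:r^{(i)}_j>s\}\sim\beta s^{-3/4}$ as $s\to0$ for every $i$, with $\beta>0$,
then
\[
 \#\{r>s\}\sim\Big(\frac34\Big)^{K-1}\frac{\beta^K}{(K-1)!}\,f_K(s).
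\]
\end{prop}

\begin{proof}
After rearrangement, $r^{(i)}_j\lesssim j^{-4/3}$. The classical divisor estimate
\[
 \#\{(j_1,\dots,j_K):j_1\cdots j_K<t\}\sim\frac{t\ln^{K-1}t}{(K-1)!},\qquad t\to\infty,
\]
gives $\#\{r>s\}\lesssim f_K(s)$. The first statement follows from
$\Sigma(s,r)=s^{-1}\int_0^s\#\{r>t\}\,dt$. Under the additional assumption,
$r_j^{(i)}\sim(\beta/j)^{4/3}$. For each fixed $R$, the tuples with some $j_i\le R$ contribute
$o(f_K(s))$, so the same divisor estimate gives the second statement.
\end{proof}

\end{document}
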